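\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\def\P{{\mathbb P}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\T{{\mathcal T}}
\def\M{{\mathcal M}}
\def\U{{\mathcal U}}
\def\W{{\mathcal W}}
\def\bp{\circledast}
\def\Def{\mathrm{Def}}
\def\Per{\mathrm{Per}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A winding number on a deformation space of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a quadratic rational map with a superattracting $4$-cycle $A$ that contains only one critical point, and let $B$ consist of $A$ and the critical values of $f$. Hironaka and Koch proved that Epstein's deformation space $\Def_B^A(f)\subseteq\T_B$ has infinitely many components, by a computation in the fundamental group of the complement of a line arrangement. We give a short proof that uses only path lifting and the winding number of a plane loop. We write down a nowhere vanishing holomorphic function on $\T_B$ that equals $1$ on $\Def_B^A(f)$, and we show that its logarithm takes every value in $2\pi i\Z$ there.
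\end{abstract}

\maketitle

\section{Introduction}

\noindent A rational map $f$ of degree at least $2$ acts on complex structures by pulling them back. When the postcritical set $P$ of $f$ is finite, this gives a holomorphic self-map $\sigma_f$ of the Teichm\"uller space $\T_P$ of $(\P^1,P)$. Thurston's rigidity theorem says that, apart from the Latt\`es examples, $\sigma_f$ fixes exactly one point \cite{dh}. Epstein found an analogue of this fixed point set for maps whose postcritical set may be infinite \cite{adam}.

\subsection{The deformation space}
Let $A\subseteq B$ be finite subsets of $\P^1$ with $|A|\ge 3$, and suppose that $B$ contains $f(A)$ and the critical values of $f$. There are then two natural maps $\T_B\to\T_A$, the pullback map $\sigma_f$ and the forgetful map $\sigma_A^B$. Epstein's \emph{deformation space} is
\[
\Def_B^A(f):=\{\tau\in\T_B\mid \sigma_f(\tau)=\sigma_A^B(\tau)\}.
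\]
He showed that if $f$ is not a Latt\`es map, this is a complex submanifold of dimension $|B-A|$. In contrast with Thurston's case, it need not be connected.

\subsection{A family of quadratic rational maps}\label{family}
Write $\Per_4(0)^*$ for the set of conjugacy classes $\langle f\rangle$ of quadratic rational maps having a cycle
\[
a_0\mapsto a_1\mapsto a_2\mapsto a_3\mapsto a_0
\]
of exact period $4$ in which $a_0$ is the only critical point. The critical values of $f$ are $a_1$ and one other point $v$. Put
\[
A:=\{a_0,a_1,a_2,a_3\},\qquad B:=A\cup\{v\}.
\]
We have $v\notin A$, because $f(A)=A$ while the only preimage of $v$ is the second critical point. This notation is fixed for the rest of the paper.

\begin{theorem}[Main Theorem]\label{mainthm}
For every $\langle f\rangle\in\Per_4(0)^*$ there is a holomorphic function $N:\T_B\to\C$ that maps $\Def_B^A(f)$ onto $\Z$. In particular, $\Def_B^A(f)$ has infinitely many connected components.
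\end{theorem}

\noindent The second assertion is the theorem of Hironaka and Koch \cite{hk}. They identify the components with the cosets of one subgroup of the mapping class group in another. They then show that the index is infinite, using the Lefschetz hyperplane theorem and a Zariski--van Kampen presentation.

Our proof requires no group computation. Let $x$ and $y$ be the cross-ratios of $A$ at $\sigma_f(\tau)$ and at $\sigma_A^B(\tau)$. One finds that $xy$ is never $1$. For a suitable branch of the square root, the function
\[
\frac{1-\sqrt{xy}}{1-x}
\]
therefore has no zeros on $\T_B$ and is identically $1$ on $\Def_B^A(f)$. We take $2\pi iN$ to be its logarithm. To reach a point of $\Def_B^A(f)$ where $N=n$, we hold $x$ fixed and move $\sqrt{xy}$ around $1$ a total of $n$ times.

\begin{remark}
The coordinates $(x,y)$ and the space $\W$ of Section~\ref{coordinates} come from \cite{hk}, which builds on \cite{koch}. Substituting $\xi\mapsto(\xi-1)/\xi$ in each of the coordinates of \cite{hk} turns the line $x+y=1$ of that paper into our hyperbola $xy=1$, and Hironaka and Koch already single out this curve as the one that matters. What we add is the function $N$.

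Independently of \cite{hk}, Firsova, Kahn and Selinger \cite{fks} studied the deformation spaces of suitable maps of each period $n\geq4$ by means of equalizing multicurves and their Dehn twists. They obtain non-contractibility and, in the revised version of their paper, infinitely many components. Our argument covers only period $4$. For that period, Hironaka \cite{hironaka} showed that the closure of $\Def_B^A(f)$ in the augmented deformation space is also disconnected. None of these results is used below.
\end{remark}

\noindent{\bf Outline.} Section~\ref{prelims} lists the standard facts we need about Teichm\"uller space. Section~\ref{coordinates} computes $x$ and $y$. In Section~\ref{mainproof} we construct $N$ and find its values on $\Def_B^A(f)$.

\section{Preliminaries}\label{prelims}

\noindent The facts in this section are classical; see \cite{dh}, \cite{hubbard} and \cite{bekp}. All homeomorphisms preserve orientation.

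\subsection{Teichm\"uller space and moduli space}
Let $E\subseteq\P^1$ be finite, with $|E|\geq 3$. A point of $\T_E$ is a class $[\phi]$ of homeomorphisms $\phi:\P^1\to\P^1$, taken up to isotopy relative to $E$ and postcomposition with M\"obius transformations. We write $\bp:=[\mathrm{id}]$. The moduli space $\M_E$ consists of the injections $E\to\P^1$, up to postcomposition with M\"obius transformations. The space $\T_E$ is a connected, simply connected complex manifold, and restriction to $E$ is a holomorphic covering map $\T_E\to\M_E$.

For $E=A$, we identify $\M_A$ with $\C-\{0,1\}$ by a cross-ratio, so that the covering map is
\[
\chi:\T_A\to\C-\{0,1\},\qquad
\chi([\phi])=\frac{(p_1-p_0)(p_3-p_2)}{(p_1-p_2)(p_3-p_0)},\quad\text{where } p_j=\phi(a_j).
\]

\subsection{The forgetful map and the pullback map}
The forgetful map $\sigma_A^B$ sends $[\phi]\in\T_B$ to $[\phi]\in\T_A$. The pullback map $\sigma_f$ sends $[\phi]\in\T_B$ to $[\psi]\in\T_A$, where $\psi$ is any homeomorphism for which $\phi\circ f\circ\psi^{-1}$ is rational. Both maps are well defined and holomorphic. Both send $\bp$ to $\bp$, so $\bp\in\Def_B^A(f)$.

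\section{The space $\W$}\label{coordinates}

\noindent Define holomorphic functions on $\T_B$ by
\[
x:=\chi\circ\sigma_f\quad\text{and}\quad y:=\chi\circ\sigma_A^B,
\]
and put $p:=(x,y):\T_B\to\C^2$. We also use $x$ and $y$ for the coordinates on $\C^2$.

\begin{proposition}\label{W-prop}
There is a set $\W\subseteq\C^2$, the complement of an algebraic curve, with the following properties.
\begin{enumerate}
\item Every $(x,y)\in\W$ satisfies $x,y\notin\{0,1\}$ and $xy\neq1$.
\item The map $p$ takes values in $\W$, and every path in $\W$ starting at $p(\bp)$ lifts under $p$ to a path in $\T_B$ starting at $\bp$.
\end{enumerate}
\end{proposition}

\begin{proof}
Represent $\tau\in\T_B$ by a homeomorphism $\phi$ with $\phi(v)=0$, $\phi(a_3)=1$ and $\phi(a_1)=\infty$. Then $\phi\circ f$ is a double cover branched over $0$ and $\infty$, so there is a homeomorphism $\psi$ with $\phi(f(z))=\psi(z)^2$ for all $z$. Thus $\sigma_f(\tau)=[\psi]$. Choose the sign of $\psi$ so that $\psi(a_2)=1$, and put $s:=\psi(a_1)$ and $t:=\psi(a_3)$. The values of $\psi$ and $\phi$ on the cycle are
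\[
\begin{array}{c|cccc}
 & a_0 & a_1 & a_2 & a_3\\ \hline
\psi & \infty & s & 1 & t\\
\phi & t^2 & \infty & s^2 & 1
\end{array}
\]
Since $\phi$ is injective on $B$, the pair $(s,t)$ lies in
\[
\U:=\{(s,t)\in\C^2\mid 0,\ 1,\ s^2,\ t^2\text{ are distinct}\}.
\]
Taking the cross-ratio of each row gives the values of $x$ and $y$ at $\tau$:
\begin{equation}\label{xy}
x=\frac{t-1}{s-1},\qquad y=\frac{s^2-1}{t^2-1}.
\end{equation}
Let $\W$ be the image of $\U$ under the map (\ref{xy}). Then $p(\T_B)\subseteq\W$, and property (1) follows from (\ref{xy}), because $xy=(s+1)/(t+1)$ and $s\neq t$.

For $(s,t)\in\U$, the equations (\ref{xy}) are equivalent to $t-1=x(s-1)$ and $s+1=xy(t+1)$, and hence to
\begin{equation}\label{st}
(1-x^2y)(s-1)=2(xy-1),\qquad t-1=x(s-1).
\end{equation}
Since $xy\ne1$ on $\W$, we also have $x^2y\ne1$ there. So $\W$ consists of those $(x,y)$ for which $x^2y\neq1$ and the unique solution $(s,t)$ of (\ref{st}) lies in $\U$. This shows that $\W$ is the complement of an algebraic curve, and that (\ref{xy}) is a homeomorphism $\U\to\W$.

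Finally, take $(\phi(a_2),\phi(a_0))$ as coordinates on $\M_B$, with $\phi$ normalized as above. The map $(s,t)\mapsto(s^2,t^2)$ is a covering $\U\to\M_B$, so it defines a covering $q:\W\to\M_B$. By the table, $q\circ p$ is the covering $\T_B\to\M_B$. Given a path $\beta$ in $\W$ starting at $p(\bp)$, lift $q\circ\beta$ to a path $\widetilde\beta$ in $\T_B$ starting at $\bp$. Then $p\circ\widetilde\beta$ and $\beta$ are lifts of the same path under $q$ with the same initial point, so they are equal.
\end{proof}

\section{The proof of Theorem \ref{mainthm}}\label{mainproof}

\subsection{The function $N$}
Since $\T_A$ is simply connected, $\chi$ has a holomorphic square root $\rho$. Define
\[
r:=(\rho\circ\sigma_f)\cdot(\rho\circ\sigma_A^B):\T_B\to\C.
\]
Then $r^2=xy$, so $r$ never equals $1$, by Proposition~\ref{W-prop}. On $\Def_B^A(f)$ the two factors of $r$ agree, so $r=x$ there. Hence $(1-r)/(1-x)$ is a nowhere vanishing holomorphic function on $\T_B$ that equals $1$ on $\Def_B^A(f)$. Since $\T_B$ is simply connected, there is a holomorphic function $N:\T_B\to\C$ with
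\begin{equation}\label{N}
e^{2\pi iN}=\frac{1-r}{1-x}\quad\text{and}\quad N(\bp)=0.
\end{equation}
By construction, $N$ takes integer values on $\Def_B^A(f)$.

\begin{remark}
The square root is needed. The simpler function $(1-xy)/(1-x^2)$ has poles along $x=-1$, because the hyperbola $xy=1$ crosses the diagonal at $(-1,-1)$. Passing to $r$ splits the hyperbola into the branches $r=1$ and $r=-1$. The first of these meets $r=x$ only at the excluded value $x=1$.
\end{remark}

\subsection{The values of $N$}

\begin{proposition}\label{values-prop}
For every $n\in\Z$ there is a point $\tau_n\in\T_B$ with
\[
\sigma_f(\tau_n)=\sigma_A^B(\tau_n)=\bp\quad\text{and}\quad N(\tau_n)=n.
\]
\end{proposition}

\begin{proof}
Let $x_0:=x(\bp)=y(\bp)=r(\bp)$, and put
\[
\Omega:=\{z\in\C\mid (x_0,\,z^2/x_0)\in\W\}.
\]
By Proposition~\ref{W-prop}, $\Omega$ is the complement of the zero set of a polynomial, it contains $x_0$, and it omits $0$ and $1$. In particular $\C-\Omega$ is finite. Let $\gamma$ be a loop in $\Omega$ that follows a path from $x_0$ to a small circle centered at $1$, goes $n$ times around the circle, and returns along the same path. Then $\gamma$ has winding number $n$ about $1$, and it is null-homotopic in $\Omega\cup\{1\}$. Use Proposition~\ref{W-prop} to lift the loop $(x_0,\gamma^2/x_0)$ to a path $\widetilde\gamma$ in $\T_B$ starting at $\bp$, where $\gamma^2$ is the pointwise square. Let $\tau_n$ be the endpoint of $\widetilde\gamma$.

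The loop $x\circ\widetilde\gamma$ is constant. The loop $y\circ\widetilde\gamma=\gamma^2/x_0$ is null-homotopic in $\C-\{0,1\}$, because $z\mapsto z^2/x_0$ sends both $\Omega$ and the point $1$ into $\C-\{0,1\}$. The paths $\sigma_f\circ\widetilde\gamma$ and $\sigma_A^B\circ\widetilde\gamma$ are lifts of these two loops under the covering $\chi$, so they are closed. Therefore $\sigma_f(\tau_n)=\sigma_A^B(\tau_n)=\bp$.

The paths $r\circ\widetilde\gamma$ and $\gamma$ avoid $0$, have the same square, and both start at $x_0$, so they coincide. Along $\widetilde\gamma$, equation (\ref{N}) therefore reads
\[
e^{2\pi i\,N\circ\widetilde\gamma}=\frac{1-\gamma}{1-x_0}.
\]
The right side is a loop with winding number $n$ about $0$. Hence $N(\tau_n)=N(\bp)+n=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
The function $N$ is continuous and integer-valued on $\Def_B^A(f)$, so it is constant on each connected component. By Proposition~\ref{values-prop}, the points $\tau_n$ lie in $\Def_B^A(f)$ and satisfy $N(\tau_n)=n$. Thus $N$ maps $\Def_B^A(f)$ onto $\Z$, and no two of the points $\tau_n$ lie in the same component.
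\end{proof}

\end{document}
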